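\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\Kl}{\mathrm{Kl}_T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cop}{\mathrm{copy}}
\newcommand{\del}{\mathrm{del}}

\title{Weakly affine monads and cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A commutative monad $T$ on a cartesian monoidal category is weakly affine when
the monoid $T1$ is a group. Fritz, Gadducci, Perrone and Trotta proved that this
happens exactly when the Kleisli category of $T$ is weakly Markov, and exactly
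when the associativity squares of $T$ are pullbacks. Their proof rests on a
theory of conditional independence up to normalisation.

We give a short, self-contained proof of the full theorem that does without this
theory. The mediating morphism of the pullback is obtained by one division, and
its remaining properties follow from one cancellation law. The same calculation
characterises the weakly Markov categories among all gs-monoidal ones.
\end{abstract}

\section{Introduction}

In a \emph{gs-monoidal category} every object can be copied and discarded. These
categories come from term graph rewriting~\cite{CG97}, and they now also serve
as a language for probability~\cite{CJ19,Fritz20}. There, discarding the output
of a morphism computes its total mass, and \emph{Markov categories} are those in
which all masses are trivial.

Fritz, Gadducci, Perrone and Trotta~\cite{FGPT23} asked instead that all masses
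be invertible. They called the resulting categories \emph{weakly Markov}, and
the corresponding monads \emph{weakly affine}. Both notions have since been
placed in a wider taxonomy of categories of relations~\cite{CGT25a,CGT25b}. The
main theorem of~\cite{FGPT23}, numbered 4.7 there, says that weak affinity is
equivalent to the associativity squares of the maps
$c_{X,Y}\colon TX\times TY\to T(X\times Y)$ being pullbacks.

In this note we prove that theorem, under the same hypotheses, directly from the
definitions (Theorem~\ref{main}). A cone over the associativity square is an
equation $u\cdot q=p\cdot w$ between products of Kleisli morphisms, and a
mediating morphism is a common middle factor $v$, with $p=u\cdot v$ and
$q=v\cdot w$. Dividing by $u$ gives a $v$ that satisfies the second equation.
Cancelling $w$ gives both the first equation and uniqueness.

\paragraph*{Earlier work}
The only earlier proof we know of is the original one. To obtain the pullback
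property, it translates cones into conditional independences, describes these
through marginals up to a group action, and proves a localised independence
property \cite[Propositions~4.3 and~4.5, Lemma~4.8]{FGPT23}. It then builds two
candidate mediating morphisms, rescales each using the freeness of the action,
and shows that the results agree. Here all of these steps are replaced by the
few lines that prove Lemma~\ref{factor}, which involve a single candidate.

The product notation and the technique of marginalising and inverting a mass
come from~\cite{FGPT23}. So do the arguments for the two easy implications,
which we write out with generalised elements. Lemma~\ref{factor} is modelled on
the proof for ordinary groups in \cite[Proposition~2.1]{FGPT23}. The device of
getting one equation from a retraction and the other by cancellation is also
familiar: it is dual to the usual proof that split pushouts are
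pushouts~\cite{nLab}. Our contribution is to observe that this device applies
to the associativity square as it stands.

\paragraph*{Outline}
Section~\ref{background} recalls the definitions and fixes notation.
Section~\ref{factorisation} contains the whole proof, followed by an example.
Section~\ref{conclusions} discusses categories that are not of the Kleisli form
considered in the theorem.

\section{Background}\label{background}

As usual, associators and unitors are left implicit, and so are their images
under a monad.

\subsection{GS-monoidal and weakly Markov categories}

\begin{definition}
A \textbf{gs-monoidal category} is a symmetric monoidal category
$(\mC,\otimes,I)$ in which each object $X$ carries a commutative comonoid
structure $\cop_X\colon X\to X\otimes X$, $\del_X\colon X\to I$, compatibly with
the monoidal structure.
\end{definition}

The \emph{product} of $f\colon A\to X$ and $g\colon A\to Y$, and the \emph{mass}
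of $f$, are
\[
  f\cdot g := (f\otimes g)\circ\cop_A \colon A\to X\otimes Y,
  \qquad
  m_f := \del_X\circ f\colon A\to I .
\]
We write $e$ for $\del_A$ when the domain $A$ is understood. Coassociativity,
counitality and functoriality of $\otimes$ give, respectively,
\begin{equation}\label{rules}
  (f\cdot g)\cdot h=f\cdot(g\cdot h),
  \qquad
  e\cdot f=f=f\cdot e,
  \qquad
  (k\otimes l)\circ(f\cdot g)=(k\circ f)\cdot(l\circ g).
\end{equation}
By the first two rules, $\mC(A,I)$ is a monoid with unit $e$. By the third,
discarding the output of one factor of a product replaces that factor by its
mass.

\begin{definition}[\cite{FGPT23}]
We call $\mC$ \textbf{weakly Markov} when all the monoids $\mC(A,I)$ are groups.
\end{definition}

\subsection{Kleisli categories and weakly affine monads}

Let $T$ be a commutative monad on a cartesian monoidal category $\mD$, with unit
$\eta$ and lax monoidal structure $c$. We recall the standard gs-monoidal
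structure on its Kleisli category $\Kl$ (see \cite[Section~4]{FGTC23}). The
hom-sets are $\Kl(A,X)=\mD(A,TX)$, and the tensor is $X\times Y$ on objects and
$f\otimes g=c\circ(f\times g)$ on morphisms. The copy, discard and coherence
maps are those of $\mD$ followed by $\eta$.

Kleisli precomposition with $\eta\circ k$ is just precomposition with $k$ in
$\mD$. Hence the product of Kleisli morphisms $f\colon A\to TX$ and
$g\colon A\to TY$, and the unit $e$, are computed in $\mD$ as
\begin{equation}\label{kleisli}
  f\cdot g=c_{X,Y}\circ(f,g),
  \qquad
  e=\eta_1\circ{!_A},
\end{equation}
where $(f,g)$ is the pairing and $!_A\colon A\to1$ is the unique map.

\begin{definition}[\cite{FGPT23}]
We call $T$ \textbf{weakly affine} when the monoid $(T1,c_{1,1},\eta_1)$ is a
group object of $\mD$.
\end{definition}

Write $t$ for $\id_{T1}$ regarded as an element of $\Kl(T1,1)$.
By~\eqref{kleisli}, the two axioms for an inversion map $\iota\colon T1\to T1$
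read
\begin{equation}\label{inverse}
  t\cdot\iota=e=\iota\cdot t .
\end{equation}

\section{Factorisation in weakly Markov categories}\label{factorisation}

\subsection{Main result}

\begin{theorem}[{\cite[Theorem~4.7]{FGPT23}}]\label{main}
For a commutative monad $T$ on a cartesian monoidal category $\mD$, these three
statements are equivalent:
\begin{enumerate}
\item $T$ is weakly affine;
\item $\Kl$ is weakly Markov;
\item the square
\begin{equation}\label{square}
\begin{tikzcd}[column sep=huge]
  TX\times TY\times TZ \ar{r}{\id\times c_{Y,Z}} \ar{d}[swap]{c_{X,Y}\times\id}
    & TX\times T(Y\times Z) \ar{d}{c_{X,Y\times Z}} \\
  T(X\times Y)\times TZ \ar{r}[swap]{c_{X\times Y,Z}}
    & T(X\times Y\times Z)
\end{tikzcd}
\end{equation}
is a pullback in $\mD$ for every choice of $X$, $Y$ and $Z$.
\end{enumerate}
\end{theorem}

The proof needs one lemma, which uses only the rules~\eqref{rules}.

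\begin{lemma}[middle factor]\label{factor}
In a gs-monoidal category, suppose that
\[
  u\colon A\to X,\qquad q\colon A\to Y\otimes Z,\qquad
  p\colon A\to X\otimes Y,\qquad w\colon A\to Z
\]
satisfy $u\cdot q=p\cdot w$, and that $m_u$ and $m_w$ are invertible in the
monoid of morphisms $A\to I$. Then exactly one $v\colon A\to Y$ satisfies
$v\cdot w=q$ and $u\cdot v=p$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{factor}]
First, $w$ can be cancelled on the right. Indeed, if $f$ and $g$ are parallel
and $f\cdot w=g\cdot w$, then discarding $Z$ gives $f\cdot m_w=g\cdot m_w$, and
multiplying by $m_w^{-1}$ gives $f=g$.

Now discard $X$ in $u\cdot q=p\cdot w$. This gives $m_u\cdot q=p_Y\cdot w$,
where $p_Y:=(\del_X\otimes\id_Y)\circ p$. Therefore
\[
  v:=m_u^{-1}\cdot p_Y
\]
satisfies $v\cdot w=q$, and by cancellation no other morphism does. Finally,
$(u\cdot v)\cdot w=u\cdot q=p\cdot w$, so $u\cdot v=p$ by cancellation.
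\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The square~\eqref{square} commutes by associativity of $c$.
By~\eqref{kleisli}, a cone over its cospan is a pair of maps
\[
  (u,q)\colon A\to TX\times T(Y\times Z),
  \qquad
  (p,w)\colon A\to T(X\times Y)\times TZ
\]
with $u\cdot q=p\cdot w$. The top and left sides of the square send
$(u',v,w')\colon A\to TX\times TY\times TZ$ to $(u',v\cdot w')$ and
$(u'\cdot v,w')$. So the mediating morphisms for this cone are the triples
$(u,v,w)$ with $v\cdot w=q$ and $u\cdot v=p$.

$1\Rightarrow2$: Given $a\colon A\to T1$, precompose~\eqref{inverse} with $a$ in
$\mD$. By~\eqref{kleisli} we get
$a\cdot(\iota\circ a)=e=(\iota\circ a)\cdot a$, so $a$ is invertible in
$\Kl(A,1)$.

$2\Rightarrow3$: All masses in $\Kl$ are invertible, so by Lemma~\ref{factor}
every cone has exactly one mediating morphism.

$3\Rightarrow1$: Take $X=Y=Z=1$ and $A=T1$. Since $t\cdot e=e\cdot t$, the
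choice $u=w=t$, $p=q=e$ is a cone. Its mediating morphism $(t,v,t)$ satisfies
$v\cdot t=e=t\cdot v$, which is~\eqref{inverse} with $\iota=v$.
\end{proof}

\subsection{An example}

\begin{example}
Let $T$ be the monad of finitely supported measures on sets, and take $A=1$. The
hypothesis of Lemma~\ref{factor} says that $u(x)\,q(y,z)=p(x,y)\,w(z)$ for all
$x,y,z$, with $u$ and $w$ non-zero. The middle factor is
\[
  v(y)=\frac{\sum_x p(x,y)}{\sum_x u(x)} .
\]
This monad is not weakly affine, since $0\in T1=[0,\infty)$ has no inverse. The
lemma shows that the universal property of~\eqref{square} can nevertheless fail
at a point only where $u$ or $w$ is zero. The counterexample in
\cite[Example~4.9]{FGPT23} has $u=0$ and $w=0$.
\end{example}

\section{Conclusions and future work}\label{conclusions}

Lemma~\ref{factor} involves neither a monad nor a cartesian product, so it also
gives an intrinsic form of the theorem. A gs-monoidal category $\mC$ is weakly
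Markov if and only if, for all $A,X,Y,Z$, the square of hom-sets
\[
\begin{tikzcd}[column sep=large]
  \mC(A,X)\times\mC(A,Y)\times\mC(A,Z) \ar{r} \ar{d}
    & \mC(A,X)\times\mC(A,Y\otimes Z) \ar{d} \\
  \mC(A,X\otimes Y)\times\mC(A,Z) \ar{r}
    & \mC(A,X\otimes Y\otimes Z)
\end{tikzcd}
\]
given by products of morphisms is a pullback. The forward direction is the
lemma. Conversely, for $a\colon A\to I$, the middle factor of
$a\cdot e=e\cdot a$ is an inverse of $a$.

\smallskip
\textbf{On non-cartesian bases.}
It is asked in \cite[Section~5]{FGPT23} whether the theorem extends to
commutative monads on weakly Markov categories. The Kleisli category of such a
monad is gs-monoidal \cite[Section~4]{FGTC23}, so the criterion above applies to
it. In our proof, the cartesian structure of the base serves only to express
conditions on hom-sets as conditions on $T1$ and on~\eqref{square}. We do not
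address how to carry out this translation over a more general base.

\end{document}
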